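\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[Anyonic quasi-free states and injective factors]{Anyonic quasi-free
states and\\injective factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the von Neumann algebras of the gauge-invariant quasi-free states
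of the anyon commutation relations. For every statistics parameter $q\neq\pm1$
on the unit circle they are injective factors, whose type can be read off from
the two-point function. Injectivity holds more generally for the twisted
Araki-Woods algebras of non-abelian anyons governed by a finite-dimensional
unitary crossing symmetric $R$-matrix. We also show that a unitary twist does
not by itself force injectivity: there is a Gaussian field with mixed Bose-Fermi
statistics whose von Neumann algebra is not injective.
\end{abstract}
\maketitle

\section{Introduction}
The von Neumann algebras of the free Bose and Fermi gases were determined in the
work of Araki \& Woods \cite{AW1}, \cite{AW2}, Araki \& Wyss \cite{AWy} and
Powers \& St{\o}rmer \cite{PS}. They are injective, and their types are governed
by the spectrum of the one-particle density operator. Injectivity is the easy
part of this theory, because finitely many Bose or Fermi fields generate an
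algebra of type I.

Both gases belong to a large family. Bo\.zejko \& Speicher \cite{BS} attached a
Fock space to every selfadjoint contraction $T$ which satisfies the braid
relation. The operator $T$ is called the twist, and the von Neumann algebras
generated by the field operators are called twisted Araki-Woods algebras. Their
modular theory was developed by Correa da Silva \& Lechner \cite{CL}.

Work on the internal structure of these algebras has concentrated on the range
$\|T\|<1$, where they resemble free group factors. Non-injectivity was proved in
various cases by Bo\.zejko \& Speicher \cite{BS}, Shlyakhtenko \cite{Sh}, Nou
\cite{No}, Kumar, Skalski \& Wasilewski \cite{KSW} and Yang \cite{Ya} (see
\cite{Le} for a survey). The estimates used there degenerate as $\|T\|$ tends to
one. This leaves the problem of identifying the algebras when $T$ is unitary,
that is, when $T$ describes an exchange statistics.

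After bosons and fermions, the main example of an exchange statistics is that of
anyons. Here two fields at points $x<y$ commute up to a fixed number $q$ of
modulus one; in the plane, points are compared by their first coordinate. These
relations were introduced by Liguori \& Mintchev \cite{LM} and Goldin \& Sharp
\cite{GS}, and were studied further in \cite{GM}, \cite{BLW}. Their
gauge-invariant quasi-free states were constructed by Lytvynov \cite{Ly}, and
multicomponent versions by Lytvynov \& Othman \cite{LO}. For $q\neq\pm1$ we know
of no result which decides whether the resulting algebras are injective, or
whether they are factors. The argument for bosons and fermions is not available,
since two anyon fields smeared over the same interval obey no quadratic exchange
relation.

We solve this problem for all the states of \cite{Ly}. Such a state is given by
a positive operator $K$ on $L^2(\R^2)$. We prove that it generates an injective
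factor. Suppose that $K$ and $1+(\operatorname{Re}q)K$ have trivial kernel, and
let $G$ be the closed subgroup of $\R_{>0}$ generated by the non-zero spectrum
of their quotient. Then the factor is the unique injective factor of type
II$_1$, III$_\lambda$ or III$_1$, according as $G$ is $\{1\}$,
$\lambda^{\mathbb{Z}}$ or $\R_{>0}$ (Theorems \ref{types} and \ref{all}).
We prove injectivity also for non-abelian anyons, where the phase $q$ is
replaced by a unitary crossing symmetric solution of the braid relation
(Theorem \ref{main} and Corollary \ref{unions}).

One could suspect that every unitary twist leads to an injective algebra. This
is so for generators which commute or anticommute according to a matrix of signs
(cf.\ Speicher \cite{Sp}, Biane \cite{Bi}). We show that it fails as soon as the
matrix is replaced by a measurable kernel of signs (Theorem \ref{counter}). The
result for anyons therefore depends on the particular shape of their twist.

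Our proof of injectivity does not produce finite-dimensional subalgebras. Let
$M$ be the field algebra. On $M\odot M'$ there is a path of Gaussian states
$\varphi_t$ $(0\leq t\leq1)$ from the product state to the vacuum state, and $M$
is injective if $\varphi_1$ is continuous for the minimal tensor norm. Suppose
that $\varphi_t$ is continuous and $t<1$. We perturb it, keeping its
restrictions to $M$ and $M'$ fixed, so as to increase the covariance between the
two algebras. The new state is not Gaussian. However, it is given by a vector
which carries no charge, so that copies of it can be placed side by side on many
small intervals. A central limit theorem then yields the continuity of
$\varphi_{t'}$ for some $t'>t$.

Several ingredients of this argument have a history. The moment count in the
central limit theorem is that of Giri \& von Waldenfels \cite{GvW} and Speicher
\cite{Sp}. Central limits were used to pass from arbitrary to Gaussian states by
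Wolf, Giedke \& Cirac \cite{WGC}, among others. Adjusting the marginals of a
state by cutting down with contractions is a familiar device in the theory of
correspondences (cf.\ \cite{ADH}).

Section 2 introduces the Fock spaces and identifies the commutant of the field
algebra. In section 3 we study uncharged vectors and their products over
adjacent intervals. Section 4 contains the proof of injectivity. In section 5 we
turn to abelian anyons and classify the factors. The non-injective example is
given in section 6.

\section{Fock spaces with anyonic statistics}
We begin with some general facts on twisted Fock spaces (cf.\ \cite{BS},
\cite{LM}, \cite{CL}). Hilbert spaces are separable, and inner products are
linear in the second variable.

A unitary twist on a Hilbert space $\cH$ is a selfadjoint unitary $T$ on
$\cH\otimes\cH$ with $T_1T_2T_1=T_2T_1T_2$. Here $T_k$ acts on the tensor
factors $k$ and $k+1$. The $T_k$ define a representation of the symmetric group
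on $\cH^{\otimes n}$. Let $P_n$ be the projection onto the space $\cF_n$ of
invariant vectors, and set $\cF=\bigoplus_{n\geq0}\cF_n$. We write $\cD$ for the
algebraic direct sum, $\Omega=1\in\cF_0$ for the vacuum, and
$\omega=\ip{\Omega}{\cdot\,\Omega}$.

For $\xi\in\cH$ and $\psi\in\cF_n$ set
$\ell(\xi)\psi=\sqrt{n+1}\,P_{n+1}(\xi\otimes\psi)$ and
$r(\xi)\psi=\sqrt{n+1}\,P_{n+1}(\psi\otimes\xi)$. Explicitly,
\begin{equation}\label{creation}
\begin{split}
\ell(\xi)\psi&=(n+1)^{-1/2}(1+T_1+\cdots+T_n\cdots T_1)(\xi\otimes\psi),\\
r(\xi)\psi&=(n+1)^{-1/2}(1+T_n+\cdots+T_1\cdots T_n)(\psi\otimes\xi).
\end{split}
\end{equation}
On $\cF_n$ their adjoints are $\sqrt n$ times the contraction of the first,
respectively last, factor with $\xi$. We have $[\ell(\xi),r(\eta)]=0$, and
\eqref{creation} gives
\begin{equation}\label{mixed}
\begin{split}
[\ell(\xi)^*,r(\eta)]\psi&=(\langle\xi|\otimes1)\,T_1\cdots T_n(\psi\otimes\eta),\\
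[r(\eta)^*,\ell(\xi)]\psi&=(1\otimes\langle\eta|)\,T_n\cdots T_1(\xi\otimes\psi).
\end{split}
\end{equation}

Let $\sH\subset\cH$ be a closed real subspace, and let $\sH'$ consist of the
vectors whose inner products with $\sH$ are real. The left and right fields are
\[
s(\xi)=\ell(\xi)+\ell(\xi)^*\quad(\xi\in\sH),\qquad
d(\eta)=r(\eta)+r(\eta)^*\quad(\eta\in\sH').
\]
Their norms on $\cF_n$ are $O(\sqrt{n+1})$, so $\cD$ consists of jointly entire
vectors. Hence the fields are essentially selfadjoint on $\cD$, and two fields
which commute on $\cD$ commute strongly. We use the same symbols for their
closures. Let $M(\sH)$ and $N(\sH)$ be the von Neumann algebras generated by the
$e^{is(\xi)}$ and by the $e^{id(\eta)}$. Recall that $\sH$ is standard if
$\sH\cap i\sH=0$ and $\sH+i\sH$ is dense. In that case we extend $s$ and $d$
complex linearly, as operators on $\cD$.

The following four observations will be used repeatedly. They apply to right
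fields as well.

{\bf (a)} By essential selfadjointness, a bounded operator $W$ intertwines the
unitary groups of two fields $s$ and $s'$ if and only if
$\ip{\chi'}{Ws\chi}=\ip{s'\chi'}{W\chi}$ for all finite particle vectors
$\chi,\chi'$. This condition is real linear and continuous in the test vector.
In particular $M(\sH)$ is generated by the fields of any total subset of $\sH$.

{\bf (b)} Let $p$ be a product of selfadjoint fields and $\chi\in\cD$. Replace
each factor $s$ by $u^{-1}\sin(us)$, with a separate parameter $u$ for each
factor. Then $p\chi$ is recovered by letting the parameters tend to zero one at
a time, starting with the factor which acts first.

{\bf (c)} The vector $s(\xi_1)\cdots s(\xi_n)\Omega$ equals
$\sqrt{n!}\,P_n(\xi_1\otimes\cdots\otimes\xi_n)$ plus terms of lower degree. So
if $\sH+i\sH$ is dense, the vectors $p\Omega$ with $p$ a polynomial of degree at
most $n$ are dense in $\cF_0\oplus\cdots\oplus\cF_n$. By (b), $\Omega$ is then
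cyclic for $M(\sH)$.

{\bf (d)} Suppose that $\Omega$ is separating for $M(\sH)$. Let
$j\colon\cH_0\to\cH$ be an isometry such that $j\otimes j$ intertwines the
twists and $j\sH_0\subset\sH$. Then $\Gamma(j)=\bigoplus j^{\otimes n}$
intertwines $s(\xi)$ and $s(j\xi)$. The algebra generated by the $s(j\xi)$ acts
faithfully on the range of $\Gamma(j)$, since this range contains $\Omega$. Thus
$e^{is(\xi)}\mapsto e^{is(j\xi)}$ extends to a normal embedding of $M(\sH_0)$
into $M(\sH)$.

We now specify the twist. Let $V\neq0$ be a finite-dimensional Hilbert space and
$H\subset V$ a standard subspace. Let $S$ be the antilinear involution fixing
$H$. Its adjoint $S^*$ is the antilinear involution fixing $H'$. Define a linear
form $\beta$ on $V\otimes V$ by
\[
\beta(v\otimes w)=\ip{Sv}{w}=\ip{S^*w}{v}.
\]
\begin{Def}
We call $(V,c,H)$ an anyonic system if $c$ is a unitary on $V\otimes V$ which
satisfies $c_1c_2c_1=c_2c_1c_2$ and the crossing symmetry
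\begin{equation}\label{crossing}
(\beta\otimes1)(1\otimes c^{\pm1})=(1\otimes\beta)(c^{\mp1}\otimes1).
\end{equation}
\end{Def}
We do not assume $c^2=1$. Given an open interval $I\subset\R$, set
$\cH=L^2(I;V)$, $\sH=L^2(I;H)$, and
\begin{equation}\label{twist}
(T\psi)(x,y)=c^{\,\sgn(y-x)}\psi(y,x).
\end{equation}
This is a unitary twist. We write $\cF(I)$, $M(I)$ and $N(I)$ for the associated
objects, and omit $I$ when it is understood. An increasing diffeomorphism
between two intervals induces a unitary which preserves $T$ and $\sH$. So up to
isomorphism nothing depends on $I$.

The map $\psi\mapsto\sqrt{n!}\,\psi|_{\Sigma_n}$ identifies $\cF_n$ with
$L^2(\Sigma_n)\otimes V^{\otimes n}$, where $\Sigma_n=\{x_1<\cdots<x_n\}$. We
call this the ordered picture. In it \eqref{creation} becomes
\begin{equation}\label{ordered}
\begin{split}
(\ell(\xi)\psi)(x_1,\ldots,x_{n+1})&=\sum_k c_{k-1}\cdots c_1
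\bigl(\xi(x_k)\otimes\psi(\ldots,\widehat{x_k},\ldots)\bigr),\\
(r(\xi)\psi)(x_1,\ldots,x_{n+1})&=\sum_k c_k\cdots c_n
\bigl(\psi(\ldots,\widehat{x_k},\ldots)\otimes\xi(x_k)\bigr).
\end{split}
\end{equation}
The next result is a version of the duality theorem in \cite[\S3]{CL}. In the
present setting it has a short proof.
\begin{Prop}\label{commutant}
We have $N=M'$, and $\Omega$ is cyclic and separating for $M$.
\end{Prop}
\begin{proof}
Number the factors of $V^{\otimes(n+2)}$ from $0$ to $n+1$. Applying
\eqref{crossing} $n$ times, we obtain for arbitrary signs $\epsilon_k$
\begin{equation}\label{slide}
\beta_{0,1}\,c_1^{\epsilon_1}\cdots c_n^{\epsilon_n}
=\beta_{n,n+1}\,c_{n-1}^{-\epsilon_n}\cdots c_0^{-\epsilon_1}.
\end{equation}
Take $\epsilon_k=\sgn(x_k-x)$, apply both sides to
$\xi(x)\otimes\psi(x_1,\ldots,x_n)\otimes\eta(x)$, and integrate over $x$. By
\eqref{mixed} the result is
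$[\ell(S\xi)^*,r(\eta)]\psi=[r(S^*\eta)^*,\ell(\xi)]\psi$. Hence
$[s(\xi),d(\eta)]=0$, so $N\subset M'$. By (c), $\Omega$ is cyclic for both
algebras.

Define a bounded antilinear map on $\cH^{\otimes n}$ by
$\hat S(\xi_1\otimes\cdots\otimes\xi_n)=S\xi_n\otimes\cdots\otimes S\xi_1$, and
use the same formula on $V^{\otimes n}$. The form
$\beta^{(2)}=\beta(1\otimes\beta\otimes1)$ satisfies
$\beta^{(2)}(X\otimes Y)=\ip{\hat SX}{Y}$ for $X,Y\in V\otimes V$. By
\eqref{crossing},
\[
\beta^{(2)}c_1=(\beta\otimes\beta)c_2^{-1}=\beta^{(2)}c_3 .
\]
Thus $\hat Sc=c^{-1}\hat S$. It follows that $\hat ST_k=T_{n-k}\hat S$, so
$\hat S$ preserves $\cF_n$. Since
$\overline{\beta(v\otimes w)}=\beta(Sw\otimes Sv)$, we get
$\hat Ss(\xi)=d(S\xi)\hat S$ on $\cD$. Now $d(\xi)\Omega=s(\xi)\Omega$, and left
and right fields commute. Therefore $\hat Sp\Omega=p^*\Omega$ for every left
polynomial $p$. By taking inner products, $\hat S^*p'\Omega=p'^*\Omega$ for
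every right polynomial $p'$.

Let $y\in M'$. By (a), $\ip{y^*\Omega}{p\Omega}=\ip{\hat Sp\Omega}{y\Omega}$. So
(c) gives $(y^*\Omega)_n=\hat S^*(y\Omega)_n$ for all $n$. In the same way
$(x^*\Omega)_n=\hat S(x\Omega)_n$ for $x\in N'$. Summing over $n$ we find
$\omega(yx)=\omega(xy)$. Replace $y$ by $y_1^*yy_2$ with $y_1,y_2\in N$. This
gives $\ip{y_1\Omega}{[x,y]y_2\Omega}=0$. Hence $M'\subset N''=N$.
\end{proof}
\begin{Lem}\label{exchange}
Let $f,g\in L^2(I)$, with the support of $f$ to the left of that of $g$. If
$c(v\otimes w)=\sum_iw_i\otimes v_i$, then on $\cD$
\begin{equation*}
\begin{split}
s(g\otimes v)s(f\otimes w)&=\sum_is(f\otimes w_i)s(g\otimes v_i),\\
d(f\otimes w)d(g\otimes v)&=\sum_id(g\otimes v_i)d(f\otimes w_i).
\end{split}
\end{equation*}
\end{Lem}
\begin{proof}
The two sides of the first identity agree on $\Omega$ by \eqref{ordered}. They
commute with the right fields, so they agree on $\cD$ by (c). The second
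identity is proved likewise.
\end{proof}

\section{Neutral vectors and their products}
We fix an anyonic system $(V,c,H)$. By a graded space we mean a Hilbert space
$\cE=\bigoplus_nE_n\otimes V^{\otimes n}$. Examples are $\C$, $V$, and $\cF$ in
the ordered picture. Direct sums and tensor products of graded spaces are
graded. Define unitaries
\[
U_\pm\colon\cE\otimes V\to V\otimes\cE,\qquad
U_\pm=c_1^{\pm1}\cdots c_n^{\pm1}\ \text{ on the $n$th summand}.
\]
On a tensor product of two graded spaces, $U_\pm$ factorizes as
$(U_\pm\otimes1)(1\otimes U_\pm)$.
\begin{Def}
A linear map $A$ between graded spaces is natural if
$U_\pm(A\otimes1)=(1\otimes A)U_\pm$ for both signs. A vector $\psi$ is neutral
if $U_\pm(\psi\otimes v)=v\otimes\psi$ for both signs and all $v\in V$.
\end{Def}
Thus a neutral vector is the same as a natural map from $\C$. Natural maps are
closed under composition, tensor products and adjoints. Maps acting only on the
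spaces $E_n$ are natural. The braid relation says that $c$ is natural, and
\eqref{crossing} says that $\beta$ is natural.

Next we introduce the bimodules in which we shall work. Apply section 2 to the
anyonic system $(\C^2\otimes V,\text{flip}\otimes c,\R^2\otimes H)$, and denote
its Fock space by $\tilde\cF$. We regard it as a graded space over $V$, with
$E_n=L^2(\Sigma_n)\otimes(\C^2)^{\otimes n}$. Set
$e_t=(t,\sqrt{1-t^2})\in\R^2$. For a step function $\tau\colon I\to[0,1]$ define
an isometry $j_\tau$ by
\[
(j_\tau\xi)(x)=e_{\tau(x)}\otimes\xi(x).
\]
Let $\cK_\tau$ be the space $\tilde\cF$, with $M$ acting through $j_1$ and $N$
acting through $j_\tau$ as in (d). The two actions are normal and commute. We
have
\begin{equation}\label{gaussian}
\varphi_\tau(x\otimes y):=\ip{\Omega}{xy\Omega}_{\cK_\tau}
=\ip{x^*\Omega}{\Gamma(\tau)y\Omega}_{\cF}\qquad(x\in M,\ y\in N),
\end{equation}
where $\Gamma(\tau)$ multiplies by $\tau(x_1)\cdots\tau(x_n)$ on $\cF_n$.

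A finite direct sum of spaces $\cK_\tau$ will be called a module over $I$. We
keep the notation $s(\xi)$, $d(\xi)$ $(\xi\in\cH)$ for the fields acting on a
module. What we say about modules also applies to $\cF$, which $\Gamma(j_1)$
embeds naturally in $\cK_1$.

For real $f\in L^2(I)$ define, on finite particle vectors of a module,
\[
\mathbf{s}_f(v\otimes\psi)=s(f\otimes v)\psi,\qquad
\mathbf{d}_f(\psi\otimes v)=d(f\otimes v)\psi .
\]
The creation part $\mathbf{l}_f$ of $\mathbf{s}_f$ is natural by
\eqref{ordered}, and its annihilation part is
$(\beta\otimes1)(1\otimes\mathbf{l}_f^*)$. So $\mathbf{s}_f$ is natural, and for
the same reason so is $\mathbf{d}_f$. The next two lemmas are stated for $M$.
Their analogues for $N$ follow by reversing the order of all tensor factors.
\begin{Lem}\label{coaction}
There are normal unital $*$-homomorphisms $\alpha_\pm\colon M\to\End(V)\otimes M$
such that $U_\pm(x\otimes1)U_\pm^*=\alpha_\pm(x)$ on $V\otimes\cE$ for every
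module $\cE$.
\end{Lem}
\begin{proof}
Let $(h_i)$ be a basis of $H$. For $v\in H$ write
$c^{\pm1}(v\otimes u)=\sum_im_i(u)\otimes h_i$ with $m_i\in\End(V)$. Naturality
of $\mathbf{s}_f$ means that
\[
U_\pm(s(f\otimes v)\otimes1)U_\pm^*=\sum_im_i\otimes s(f\otimes h_i)
\]
on finite particle vectors. By the criterion in (a), the unitary group of this
operator commutes with $1\otimes y$ whenever $y$ commutes with the action of
$M$. So a homomorphism $\alpha_\pm$ exists for each $\cK_\tau$. Restriction to
$V\otimes\Gamma(j_1)\cF$ shows that it coincides with the one for $\cF$.
\end{proof}
Let $M^0$ be the von Neumann algebra of all $x\in M$ with
$\alpha_\pm(x)=1\otimes x$. Its elements act by natural maps on every module, so
they preserve neutral vectors.
\begin{Lem}\label{expectation}
There is a conditional expectation $E\colon M\to M^0$ such that
$\ip{\psi}{E(x)\psi}=\ip{\psi}{x\psi}$ for every neutral vector $\psi$ in a
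module.
\end{Lem}
\begin{proof}
Let $v_1,\ldots,v_m$ be an orthonormal basis of $V$ and $\operatorname{tr}$ the
normalized trace. The map
$\Theta=\frac12(\operatorname{tr}\otimes\operatorname{id})(\alpha_++\alpha_-)$
is unital, completely positive and $M^0$-bimodular. It preserves the functionals
given by neutral vectors. Moreover $\Theta(x)\Omega=\theta(x\Omega)$, where
$\theta$ is the contraction
\[
\theta\chi=\frac1{2m}\sum_{\pm}\sum_k(\langle v_k|\otimes1)U_\pm(\chi\otimes v_k).
\]
The mean ergodic theorem applies to $\theta$, and $\Omega$ is separating. So the
Ces\`aro means of the $\Theta^k(x)$ converge strongly to a fixed point $E(x)$ of
$\Theta$.

It remains to show that a fixed point $x$ lies in $M^0$. The vector
$\chi=x\Omega$ satisfies $\ip{\chi}{\theta\chi}=\|\chi\|^2$. The equality case
of the Cauchy-Schwarz inequality shows that $\chi$ is neutral. Hence
$\alpha_\pm(x)(v\otimes\Omega)=v\otimes x\Omega$ for all $v$, and so
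$\alpha_\pm(x)=1\otimes x$.
\end{proof}
\begin{Def}
A vector $\psi$ in a module is admissible if it is neutral and induces the state
$\omega$ on $M$ and on $N$.
\end{Def}
The vacuum of $\cK_\tau$ is admissible. An admissible vector $\psi\in\cE$
defines isometries $W_\psi,W'_\psi\colon\cF\to\cE$ by $W_\psi x\Omega=x\psi$ and
$W'_\psi y\Omega=y\psi$. They intertwine the actions of $M$ and of $N$
respectively. It also defines a state on $M\odot N$,
\begin{equation}\label{coupling}
\varphi_\psi(x\otimes y)=\ip{\psi}{xy\psi}
=\ip{W_\psi x^*\Omega}{W'_\psi y\Omega}.
\end{equation}
We use the last expression to define $\varphi_\psi(p\otimes p')$ for a left
polynomial $p$ and a right polynomial $p'$. When $I=(0,1)$ we identify $v\in V$
with a constant function, and we call
\[
b_\psi(v\otimes w)=\varphi_\psi(s(v)\otimes d(w))
\]
the covariance of $\psi$. For constant $t$, the vacuum of $\cK_t$ has covariance
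$t\beta$. Let $\cB$ be the finite-dimensional real vector space of natural maps
$V\otimes V\to\C$ which are real on $H\times H'$. It contains $\beta$.
\begin{Lem}\label{natural}
If $\psi$ is admissible, then $W_\psi$ and $W'_\psi$ are natural. For $I=(0,1)$
we have $b_\psi\in\cB$.
\end{Lem}
\begin{proof}
By Lemma \ref{coaction},
\[
U_\pm(x\psi\otimes v)=\alpha_\pm(x)(v\otimes\psi)
=(1\otimes W_\psi)\alpha_\pm(x)(v\otimes\Omega)
=(1\otimes W_\psi)U_\pm(x\Omega\otimes v).
\]
So $W_\psi$ is natural, and likewise $W'_\psi$. The compression $C$ of
$W_\psi^*W'_\psi$ to the constant functions $V\subset\cF_1$ is then natural, and
$b_\psi=\beta(1\otimes C)$. For $v\in H$ and $w\in H'$ the number
$b_\psi(v\otimes w)=\ip{s(v)\psi}{d(w)\psi}$ is real, because the two fields
commute strongly.
\end{proof}
Cut $I$ into two intervals $I_1<I_2$. By (d) we may view $M(I_k)$ and $N(I_k)$
as subalgebras of $M(I)$ and $N(I)$. In the ordered picture
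$\cF(I)=\cF(I_1)\otimes\cF(I_2)$. In the same way, if $\cE_k$ is a module over
$I_k$, then $\cE_1\otimes\cE_2$ is a module over $I$, whose step functions are
obtained by concatenation. Left fields supported in $I_1$ act on the first
factor only, and right fields supported in $I_2$ act on the second factor only.
The other fields are given by
\begin{equation}\label{split}
\begin{split}
\mathbf{s}_f&=(1\otimes\mathbf{s}_f)(U_-^*\otimes1)\qquad(f\in L^2(I_2)),\\
\mathbf{d}_f&=(\mathbf{d}_f\otimes1)(1\otimes U_+)\qquad(f\in L^2(I_1)).
\end{split}
\end{equation}
For the creation parts this is \eqref{ordered}. For the annihilation parts it
follows by taking adjoints and applying \eqref{slide} with all signs equal.
\begin{Prop}\label{product}
Cut $I$ into intervals $I_1<\cdots<I_n$, and let $\psi_k$ be an admissible
vector in a module over $I_k$. Then $\Psi=\psi_1\otimes\cdots\otimes\psi_n$ is
admissible, and
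\begin{equation}\label{factorization}
\varphi_\Psi(x_1\cdots x_n\otimes y_1\cdots y_n)
=\prod_k\varphi_{\psi_k}(x_k\otimes y_k)
\end{equation}
for $x_k\in M(I_k)$ and $y_k\in N(I_k)$. The same formula holds if $x_k$ and
$y_k$ are polynomials in the left and right fields supported in $I_k$.
\end{Prop}
\begin{proof}
For the statements about bounded operators we may assume $n=2$, by induction.
Clearly $\Psi$ is neutral. By \eqref{split}, a left field supported in $I_2$ has
the form $\sum_iA_i\otimes s(f\otimes h_i)$, where the $A_i$ are matrix entries
of $U_-^*$. Natural maps intertwine the $A_i$. So by Lemma \ref{natural} and
(a), the isometry $W_{\psi_1}\otimes W_{\psi_2}$ intertwines the actions of
$M(I_2)$. It also intertwines those of $M(I_1)$, hence those of $M(I)$. Since it
maps $\Omega$ to $\Psi$, the vector $\Psi$ induces $\omega$ on $M(I)$. The same
argument applies to $N(I)$.

As $\psi_1$ is neutral, \eqref{split} and (a) show that
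$\chi\mapsto\psi_1\otimes\chi$ intertwines the actions of both $M(I_2)$ and
$N(I_2)$. Likewise $\chi\mapsto\chi\otimes\psi_2$ intertwines those of $M(I_1)$
and $N(I_1)$. Therefore
\[
\ip{\Psi}{x_1y_1x_2y_2\Psi}
=\ip{(x_1y_1)^*\psi_1\otimes\psi_2}{\psi_1\otimes x_2y_2\psi_2},
\]
which is \eqref{factorization}. The case of polynomials follows from
\eqref{coupling} and the iterated limit in (b).
\end{proof}

\section{Injectivity of the field algebra}
We keep the anyonic system fixed and take $I=(0,1)$. Call a state on $M\odot N$
spatial if it is continuous for the minimal tensor norm. A spatial state has
norm one, so pointwise limits of spatial states are spatial.

Recall that a von Neumann algebra $M$ is injective if and only if the
multiplication map on $M\odot M'$ is continuous for the minimal norm
(\cite{EL}, \cite{C2}; see \cite[\S3.8, \S9.3]{BO}). Since $\Omega$ is cyclic,
our task is to show that $\varphi_1(x\otimes y)=\omega(xy)$ is spatial. The
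state $\varphi_0=\omega\otimes\omega$ certainly is.
\begin{Lem}\label{steps}
Suppose that $t<1$ and that $\varphi_t$ is spatial. If the step function $\tau$
takes its values in $\{0,t\}$, then every vector state on $\cK_\tau$ is spatial.
\end{Lem}
\begin{proof}
Write $\tau=t\sigma$, where $\sigma$ takes its values in $\{0,1\}$. For $x\in M$
acting on $\cK_\sigma$, the operator
$\Phi(x)=\Gamma(j_\sigma)^*x\,\Gamma(j_\sigma)$ commutes with $N$. So $\Phi$ is
a unital completely positive map from $M$ to $M$, and
$\Phi(x)\Omega=\Gamma(\sigma)x\Omega$. By \eqref{gaussian},
$\varphi_\tau=\varphi_t\circ(\Phi\otimes\operatorname{id})$. Hence
$\varphi_\tau$ is spatial.

It now suffices to show that $MN\Omega$ spans a dense subspace of $\cK_\tau$.
Since $t<1$, the one-particle space is $j_1\cH+j_\tau\cH$. The twist maps
$j_\tau\cH\otimes j_1\cH$ onto $j_1\cH\otimes j_\tau\cH$. So $\tilde\cF_n$ is
the closed span of the vectors
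\[
P_n(j_1\xi_1\otimes\cdots\otimes j_1\xi_k\otimes
j_\tau\xi_{k+1}\otimes\cdots\otimes j_\tau\xi_n).
\]
Up to a scalar and terms of lower degree, such a vector equals
$s(\xi_1)\cdots s(\xi_k)d(\xi_n)\cdots d(\xi_{k+1})\Omega$. We conclude by (b)
and induction on $n$.
\end{proof}
Let $\psi$ be an admissible vector. Cut $(0,1)$ into $n$ intervals $I_k$ of
equal length, transport $\psi$ to each of them by the increasing affine map, and
let $\psi^{(n)}$ be the product of these copies. It is admissible by Proposition
\ref{product}.
\begin{Prop}\label{clt}
If $b_\psi=t\beta$ with $0\leq t\leq1$, then $\varphi_{\psi^{(n)}}$ converges
pointwise on $M\odot N$ to $\varphi_t$ as $n$ runs through the powers of two.
\end{Prop}
\begin{proof}
By \eqref{coupling} the states in question are given by contractions on $\cF$.
In view of (c), it suffices to prove convergence on $p\otimes p'$, where $p$ and
$p'$ are products of fields $s(1_A\otimes v)$ and $d(1_A\otimes v)$ with $A$ a
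dyadic interval. Let $L$ be the total number of factors.

For large $n$ we have $s(1_A\otimes v)=n^{-1/2}\sum_{I_k\subset A}s_k(v)$, where
$s_k(v)=s(\sqrt n\,1_{I_k}\otimes v)$ is the copy of $s(v)$ on $I_k$. The same
holds for right fields. Expanding, we get
\[
\varphi_{\psi^{(n)}}(p\otimes p')=n^{-L/2}\sum_{\mathbf k}m_\psi(\mathbf k),
\]
where $\mathbf k$ runs through a subset of $\{1,\ldots,n\}^L$. In each term use
Lemma \ref{exchange} to sort the left fields, and also the right fields, by
increasing index. Then apply \eqref{factorization}. This expresses
$m_\psi(\mathbf k)$ as a linear combination of products of moments of the $s(v)$
and $d(w)$ in the state $\varphi_\psi$. Each product contains one moment for
each index occurring in $\mathbf k$, and its degree is the multiplicity of that
index. The expression depends only on the relative order of the entries of
$\mathbf k$. In particular the $m_\psi(\mathbf k)$ are bounded uniformly in $n$.

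Moments of degree one vanish, because $\psi$ induces $\omega$ on $M$ and on $N$.
So we may assume that every multiplicity is at least two. The tuples in which
some multiplicity exceeds two number $O(n^{(L-1)/2})$, and their contribution
tends to zero. The remaining terms involve only moments of degree two, which are
determined by $\omega$ and $b_\psi$.

Hence two admissible vectors with the same covariance give values which differ
by $O(n^{-1/2})$. Take for the second vector the vacuum of $\cK_t$. Its
$n$-fold product is again the vacuum of $\cK_t$, which proves the assertion.
\end{proof}
To increase the covariance we need a way of restoring the marginals of a
perturbed vector at negligible cost.
\begin{Lem}\label{correction}
Let $\omega$ be a faithful normal state and $\mu$ a positive normal functional
on a von Neumann algebra $A$. For $\theta>0$ set
$\omega_\theta=\omega+\theta\mu$. There are contractions $a_\theta\in A$ such
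that
\[
\omega_\theta(a_\theta^*\,\cdot\,a_\theta)=\omega,\qquad
\omega_\theta(|1-a_\theta|^2)=o(\theta)\quad(\theta\to0).
\]
\end{Lem}
\begin{proof}
Represent $A$ in standard form, with conjugation $J$. Let $\zeta(\nu)$ be the
vector in the selfdual positive cone which represents a positive normal
functional $\nu$. The map $\zeta$ is order preserving and satisfies
$\|\zeta(\nu)-\zeta(\nu')\|^2\leq\|\nu-\nu'\|$ (cf.\ \cite{Ar}, \cite{H1}).

As $\omega\leq\omega_\theta$, some contraction $a'\in A'$ maps
$\zeta(\omega_\theta)$ to $\zeta(\omega)$. Then so does $a_\theta=Ja'J\in A$.
This gives the first identity, and also
$\omega_\theta(|1-a_\theta|^2)=\|\zeta(\omega_\theta)-\zeta(\omega)\|^2$.

Let $\delta>0$. Since $A'\zeta(\omega)$ is dense, there are a constant $C$ and a
functional $\nu$ with $0\leq\nu\leq C\omega$ and $\|\mu-\nu\|\leq\delta$. In the
order of the cone,
\[
0\leq\zeta(\omega+\theta\nu)-\zeta(\omega)\leq(\sqrt{1+\theta C}-1)\zeta(\omega).
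\]
The norm is monotone on a selfdual cone. Therefore
$\|\zeta(\omega_\theta)-\zeta(\omega)\|\leq\sqrt{\theta\delta}+\theta C/2$, and
the lemma follows because $\delta$ is arbitrary.
\end{proof}
Let $\cB_t\subset\cB$ be the set of covariances of admissible vectors in finite
direct sums of copies of $\cK_t$ and $\cK_0$. It contains $t\beta$. It is
convex, since $\sqrt\kappa\,\psi\oplus\sqrt{1-\kappa}\,\psi'$ has covariance
$\kappa b_\psi+(1-\kappa)b_{\psi'}$.
\begin{Prop}\label{interior}
If $0\leq t<1$, then $t\beta$ is an interior point of $\cB_t$ in $\cB$.
\end{Prop}
\begin{proof}
For every $b\in\cB$ we shall find elements of $\cB_t$ of the form
$t\beta+\varepsilon b+o(\varepsilon)$ as $\varepsilon\downarrow0$. Then $\cB_t$
has no supporting hyperplane at $t\beta$, which proves the proposition.

Write $b=\ip{z}{\cdot\,}$, with $z\in V\otimes V$ neutral. Let $(u,u')$ be the
basis of $\R^2$ dual to $(e_1,e_t)$. Define a neutral two-particle vector
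$\eta\in\cK_t$ in the ordered picture by
\[
\eta(x_1,x_2)=u\otimes u'\otimes z\qquad(0<x_1<x_2<1).
\]
As $u'\perp e_1$ and $u\perp e_t$, this vector is orthogonal to $M\Omega$ and to
$N\Omega$. Fix $v\in H$ and $w\in H'$, and let $Y$ be the selfadjoint product of
the strongly commuting operators $s(v)$ and $d(w)$. The two-particle component
of $Y\Omega$ is the constant function
\[
e_1\otimes e_t\otimes(v\otimes w)+e_t\otimes e_1\otimes c(v\otimes w).
\]
So $\ip{\eta}{Y\Omega}=\frac12b(v\otimes w)$, which is real. The vector
$\xi=\Omega+\varepsilon\eta$ therefore satisfies
\begin{equation}\label{gain}
\ip{\xi}{Y\xi}=(t\beta+\varepsilon b)(v\otimes w)+O(\varepsilon^2).
\end{equation}

On $M$ the vector $\xi$ induces $\omega+\varepsilon^2\mu$, where
$\mu=\ip{\eta}{\cdot\,\eta}$. Apply Lemma \ref{correction} to $M^0$, with
$\theta=\varepsilon^2$. We obtain a contraction $a\in M^0$ such that
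$\|a\xi-\xi\|=o(\varepsilon)$ and $a\xi$ induces $\omega$ on $M^0$. As $a\xi$ is
neutral, it induces $\omega$ on all of $M$ by Lemma \ref{expectation}. Choose
$a'\in N^0$ in the same way, and set $\psi=aa'\xi$. This vector is neutral, and
$\|\psi-\xi\|=o(\varepsilon)$. It induces functionals at most $\omega$ on $M$
and on $N$. Hence $\|Y\psi\|^4\leq\omega(s(v)^4)\,\omega(d(w)^4)$, and so
\begin{equation}\label{cost}
|\ip{\psi}{Y\psi}-\ip{\xi}{Y\xi}|
\leq\|\psi-\xi\|\,(\|Y\psi\|+\|Y\xi\|)=o(\varepsilon).
\end{equation}

We supply the missing part of the marginals by a vector in $\cK_0$. Let $\rho$
and $\rho'$ be the positive functionals $\omega-\ip{\psi}{\cdot\,\psi}$ on $M$
and on $N$. Both have mass $\delta=1-\|\psi\|^2$. Evaluate the inequality
$1-|a|^2|a'|^2\leq(1-|a|^2)+(1-|a'|^2)$ at $\xi$. This gives
$\delta\leq\|\xi\|^2-1=O(\varepsilon^2)$.

Since $\Omega$ is separating, $\rho|_{M^0}$ is induced by a vector
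$\chi\in\overline{M^0\Omega}\subset\cF$. By Lemma \ref{expectation}, $\chi$
induces $\rho$ on $M$. Likewise some $\chi'\in\overline{N^0\Omega}$ induces
$\rho'$ on $N$. Because $\varphi_0=\omega\otimes\omega$, the map
$x\Omega\otimes y\Omega\mapsto xy\Omega$ is an isometry
$\cF\otimes\cF\to\cK_0$ which intertwines both actions. It sends
$M^0\Omega\otimes N^0\Omega$ to neutral vectors. Let $\psi_0$ be the image of
$\delta^{-1/2}\chi\otimes\chi'$, or $\psi_0=0$ if $\delta=0$. Then
$\psi\oplus\psi_0\in\cK_t\oplus\cK_0$ is admissible.

As $\rho\leq\omega$, H\"older's inequality gives
$|\rho(s(v))|\leq\delta^{7/8}\omega(s(v)^8)^{1/8}$. The same bound applies to
$\rho'$ and $d(w)$. So for $\delta>0$,
\[
\ip{\psi_0}{Y\psi_0}=\delta^{-1}\rho(s(v))\rho'(d(w))
=O(\delta^{3/4})=O(\varepsilon^{3/2}).
\]
Together with \eqref{gain} and \eqref{cost}, this shows that $\psi\oplus\psi_0$
has covariance $t\beta+\varepsilon b+o(\varepsilon)$.
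\end{proof}
These two propositions give our first main result.
\begin{Thm}\label{main}
The field algebra $M$ of every anyonic system is injective.
\end{Thm}
\begin{proof}
The set of $t\in[0,1]$ for which $\varphi_t$ is spatial contains $0$, and it is
closed by \eqref{gaussian}. Let $t$ be its largest element, and suppose that
$t<1$. By Proposition \ref{interior} there is an admissible vector $\psi$ in a
direct sum of copies of $\cK_t$ and $\cK_0$ with covariance $t'\beta$, where
$t<t'\leq1$. The vector $\psi^{(n)}$ lies in a direct sum of modules $\cK_\tau$
with $\tau$ taking its values in $\{0,t\}$. So $\varphi_{\psi^{(n)}}$ is spatial
by Lemma \ref{steps}. By Proposition \ref{clt} the state $\varphi_{t'}$ is
spatial too. This is a contradiction, so $t=1$.
\end{proof}
For anyons in the plane the second coordinate contributes an infinite
multiplicity to $V$. The following extension covers this situation.
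\begin{Cor}\label{unions}
Let $c$ be a unitary on $V\otimes V$, where $V$ may be infinite-dimensional. Let
$H$ be the closure of an increasing union of finite-dimensional real subspaces
$H_k$. Suppose that the spaces $V_k=H_k+iH_k$ have dense union, and that $c$
restricts to an anyonic system $(V_k,c,H_k)$ for each $k$. Then the algebra
$M(L^2(I;H))$ defined by the twist \eqref{twist} is injective.
\end{Cor}
\begin{proof}
Let $M_k$ be the subalgebra generated by the fields with values in $H_k$. It
preserves the Fock space of $V_l$ for all $l\geq k$. By Proposition
\ref{commutant}, an element of $M_k$ which annihilates $\Omega$ vanishes on all
these spaces, and hence is zero. So $M_k$ is isomorphic to the field algebra of
$(V_k,c,H_k)$, which is injective. An increasing sequence of injective von
Neumann algebras generates an injective one.
\end{proof}

\section{Classification of the anyonic quasi-free factors}
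Fix $q\in\C$ with $|q|=1$ and a Hilbert space $\fk$. Set
$V=V_+\oplus V_-=\fk\oplus\overline{\fk}$, and say that $V_\epsilon$ has charge
$\epsilon=\pm1$. The gauge group acts by $u_z=z\oplus\bar z$ $(|z|=1)$. Put
\[
c(v\otimes w)=q^{\epsilon\epsilon'}w\otimes v\qquad
(v\in V_\epsilon,\ w\in V_{\epsilon'}),
\]
and define $T$ on $L^2(\R;V)$ by \eqref{twist}.

Let $\fh\neq0$ be a closed subspace of $L^2(\R;\fk)$ which is invariant under
$L^\infty(\R)$. Then $T$ restricts to a twist on $\cH=\fh\oplus\overline{\fh}$.
Let $A$ be a positive selfadjoint operator on $\fh$, possibly unbounded, which
has trivial kernel and commutes with $L^\infty(\R)$. The subspace
\[
\sH_A=\{h\oplus\overline{A^{1/2}h}\mid h\in\operatorname{dom}A^{1/2}\}
\]
is standard in $\cH$, and $\sH_A'=\sH_{A^{-1}}$. Its modular data are
$\Delta_A=A\oplus\overline{A}^{\,-1}$ and $J_A(h\oplus\bar k)=k\oplus\bar h$. We
write $M_q(A)=M(\sH_A)$.

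We use the following theorem of Correa da Silva \& Lechner \cite[\S3]{CL}. Let
$\sH$ be a standard subspace with modular operator $\Delta_\sH$. Suppose that
the twist satisfies the braid relation, commutes with
$\Delta_\sH^{it}\otimes\Delta_\sH^{it}$, and is crossing symmetric. Then
$\Omega$ is cyclic and separating for $M(\sH)$, the commutant is $N(\sH)$, and
the modular unitaries are the $\Gamma(\Delta_\sH^{it})$.

In our case $(\Delta_A^{it}\otimes1)T(1\otimes\Delta_A^{-it})=T$. So $T$
commutes with $\Delta_A^{it}\otimes\Delta_A^{it}$, and the crossing symmetry of
\cite{CL} reduces to
\[
\ip{\xi_2\otimes\xi_1}{T(\xi_3\otimes\xi_4)}
=\ip{\xi_1\otimes J_A\xi_4}{T(J_A\xi_2\otimes\xi_3)}.
\]
If $\xi_k$ has charge $\epsilon_k$, both sides equal
\[
\iint\ip{\xi_2(x)}{\xi_4(x)}\ip{\xi_1(y)}{\xi_3(y)}\,
q^{\epsilon_3\epsilon_4\sgn(y-x)}\,dx\,dy .
\]
Thus the theorem applies to $M_q(A)$.
\begin{Prop}\label{abelian}
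The algebra $M_q(A)$ is injective.
\end{Prop}
\begin{proof}
Suppose first that $\fh=L^2(\R;\fk)$ and that $A$ acts on $\fk$ only. Then
$\sH_A=L^2(\R;H)$ for a gauge-invariant standard subspace $H\subset V$. Every
gauge orbit spans a real subspace of dimension at most two. So $H$ is the
closure of an increasing union of finite-dimensional gauge-invariant subspaces.
For each of these the form $\beta$ pairs only opposite charges, which gives
\eqref{crossing}. Hence Corollary \ref{unions} applies.

We reduce the general case to this one by Fell's absorption principle. Let $X$
be multiplication by the variable on an auxiliary copy of $L^2(\R)$. Replace
$\fk$ by $\fk\otimes L^2(\R)$ and put $\tilde A=1\otimes e^X$. The algebra
$\tilde M=M_q(\tilde A)$ is injective by the first part. Translation of the
auxiliary variable by $\log A$ is a unitary $R$ on $\fh\otimes L^2(\R)$. It
commutes with the original $L^\infty(\R)$ and satisfies
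$R(A\otimes e^X)R^*=1\otimes e^X$.

Choose a real even function $g$ with compact support such that
$g_\pm=e^{\pm X/4}g$ are unit vectors. Define isometries
\begin{equation*}
\begin{split}
j(h\oplus\bar k)&=R(h\otimes g_-)\oplus\overline{R(k\otimes g_+)},\\
j'(h\oplus\bar k)&=R(h\otimes g_+)\oplus\overline{R(k\otimes g_-)}.
\end{split}
\end{equation*}
They preserve position and charge, so they intertwine the twists. Also
$j\sH_A\subset\sH_{\tilde A}$, $j'\sH_A'\subset\sH_{\tilde A}'$, and $j^*j'=t$
with $t=\|g\|^2$. By (d) they embed $M_q(A)$ in $\tilde M$ and $M_q(A)'$ in
$\tilde M'$. The vacuum state on $\tilde M\odot\tilde M'$ is spatial, and it
restricts to $x\otimes y\mapsto\ip{x^*\Omega}{\Gamma(t)y\Omega}$. As the support
of $g$ shrinks to the origin, $t$ tends to one. So $x\otimes y\mapsto\omega(xy)$
is spatial on $M_q(A)\odot M_q(A)'$.
\end{proof}
\begin{Prop}\label{centralizer}
If $q\neq\pm1$, the centralizer $M^\omega$ of $\omega$ in $M=M_q(A)$ is a
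factor.
\end{Prop}
\begin{proof}
Let $z$ be central in $M^\omega$ and put $\psi=z\Omega$. For an eigenvalue
$\lambda$ of $A$, let $X_\lambda\subset\R$ be the measurable support of the
eigenspace, which is an $L^\infty(\R)$-module. The component $\psi_n$ is fixed
by $(\Delta_A^{it})^{\otimes n}$. So it lies in the $n$th tensor power of the
closed span of the eigenvectors of $\Delta_A$, and it vanishes outside
$(\bigcup_\lambda X_\lambda)^n$.

Fix $\lambda$, and points $a<b$ in the closed support $Y_\lambda$ of the
measure $1_{X_\lambda}dx$. Take disjoint open intervals $I_1\ni a$ and
$I_2\ni b$, and unit eigenvectors $h_k$ for $\lambda$ supported in $I_k$. Set
\[
\xi_1=h_1\oplus0,\quad\xi_2=0\oplus\bar h_2,\quad
p=s(\xi_1)s(\xi_2),\quad p'=d(\xi_2)d(\xi_1).
\]
The vector $p\Omega=p'\Omega$ is fixed by the modular unitaries, so it lies in
$\overline{M^\omega\Omega}$. On this space $z$ agrees with $z'=Jz^*J\in M'$,
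where $J$ is the modular conjugation of $M$. For $\chi\in\cD$ we obtain from (a)
\[
\ip{p'^*\chi}{\psi}=\ip{\chi}{zp'\Omega}=\ip{\chi}{z'p\Omega}=\ip{p^*\chi}{\psi}.
\]
In other words $(p-p')\psi=0$ in each degree.

Write $\psi=\psi'+\psi''$, where $\psi'$ is the restriction of $\psi$ to the
configurations which avoid $I_1\cup I_2$. Let $B$ be the total charge of the
particles in $(a,b)$, viewed as a multiplication operator in the ordered
picture. On $\psi'$ only the creation parts of $p$ and $p'$ act. By
\eqref{ordered} both insert $\xi_1$ and $\xi_2$ in their places, the first with
the phase $q^{-B}$ and the second with the phase $q^{B}$. Taking components of
degree $n+2$ we get
\[
\|(q^{2B}-1)\psi_n'\|\leq C\sum_{k\leq n+4}\|\psi_k''\|,
\]
where $C$ depends only on $n$ and $\lambda$. Shrink $I_1$ and $I_2$ to the
points $a$ and $b$. This gives $(q^{2B}-1)\psi_n=0$.

Now let $\lambda$ run through the countably many eigenvalues, and let $a,b$ run
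through a countable dense subset of $Y_\lambda$. Almost every point of
$X_\lambda$ is a limit of points of this subset from both sides. So for
$n\geq1$, almost every configuration in $(\bigcup_\lambda X_\lambda)^n$ has
exactly one particle in one of the intervals $(a,b)$. There $B=\pm1$, and
$q^2\neq1$. Hence $\psi_n=0$ for $n\geq1$, and $z$ is a scalar.
\end{proof}
\begin{Thm}\label{types}
Let $q\neq\pm1$, and let $G$ be the closed subgroup of $\R_{>0}$ generated by
the non-zero spectrum of $A$. Then $M_q(A)$ is isomorphic to\\
{\bf (i)} the hyperfinite factor of type \textup{II}$_1$ if $G=\{1\}$;\\
{\bf (ii)} the Powers factor of type \textup{III}$_\lambda$ if
$G=\lambda^{\mathbb{Z}}$ with $0<\lambda<1$;\\
{\bf (iii)} the Araki-Woods factor of type \textup{III}$_1$ if $G=\R_{>0}$.
\end{Thm}
\begin{proof}
The centre of $M_q(A)$ lies in that of the centralizer, so $M_q(A)$ is a factor.
When the centralizer is a factor, Connes' invariant $S$ equals the spectrum of
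the modular operator \cite[\S3.2]{C1}.

The non-zero part of this spectrum is contained in $G$. Conversely, spectral
subspaces of $\Delta_A$ are $L^\infty(\R)$-modules. Any finite list of non-zero
ones therefore contains non-zero vectors supported in disjoint intervals, and
the tensor product of such vectors is not annihilated by $P_n$. So the spectrum
contains all finite products of non-zero spectral values of $A$ and $A^{-1}$,
and hence contains $G$.

If $G=\{1\}$, then $\omega$ is a trace and the factor is infinite-dimensional.
In the other two cases it is of type III$_\lambda$ and III$_1$ respectively. It
is injective by Proposition \ref{abelian} and has separable predual. The
uniqueness theorems of Connes \cite{C2} and Haagerup \cite{H2} complete the
proof.
\end{proof}
We now come to the states of Lytvynov \cite{Ly}. Take $\fk=L^2(\R)$, so that
$L^2(\R;\fk)=L^2(\R^2)$. Let $K$ be a bounded positive operator on this space
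which commutes with the functions of the first coordinate, and assume that
$K'=1+(\operatorname{Re}q)K$ is positive. Up to the convention for $q$ versus
$\bar q$, the gauge-invariant quasi-free state attached to $K$ is the vacuum
state of the fields
\[
\ell(K'^{1/2}h\oplus0)+\ell(0\oplus\overline{K^{1/2}h})^*\qquad(h\in L^2(\R^2)).
\]
Its von Neumann algebra $M_{q,K}$ is generated by the real and imaginary parts
of these fields on the cyclic subspace of $\Omega$. Let $\fh$ be the orthogonal
complement of $\ker K\oplus\ker K'$, and let $A=KK'^{-1}$ on $\fh$.
\begin{Thm}\label{all}
For $q\neq\pm1$, every algebra $M_{q,K}$ is an injective factor. If $K$ and $K'$
have trivial kernel, it equals $M_q(A)$. In general it has a corner isomorphic
to $M_q(A)$ if $\fh\neq0$, and it is of type \textup{I} if $\fh=0$.
\end{Thm}
\begin{proof}
Let $\mathcal{L}$ be the complex subspace $\ker K\oplus\overline{\ker K'}$. The
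vectors $K'^{1/2}h\oplus\overline{K^{1/2}h}$ form the real subspace
$\sH=\sH_A\oplus\mathcal{L}$. So $M_{q,K}$ is the algebra $M=M(\sH)$ on the Fock
space over $\cH\oplus\mathcal{L}$, where $\cH=\fh\oplus\overline{\fh}$. For
$\fh=0$ we interpret $M_q(A)$ as $\C$.

Let $e$ be the projection onto the Fock space over $\cH$. Its kernel is the
closed span of the spaces $\ell(\xi)\cD$ with $\xi\in\mathcal{L}$. These
$\ell(\xi)$ are linear combinations of fields. By (a), for $y\in M'$,
$\chi\in e\cD$ and $\chi'\in\cD$ we have
$\ip{y\chi}{\ell(\xi)\chi'}=\ip{y\ell(\xi)^*\chi}{\chi'}=0$. So $M'$ preserves
the range of $e$, and $e\in M$. Its central support is one, since
$e\Omega=\Omega$ is cyclic.

Clearly $M_q(A)\subset eMe$. Let $\xi\in\sH$ and $\eta\in\sH_A'$. By
\eqref{mixed}, on particles with positions $x_k$ and charges $\epsilon_k$ the
commutator $[s(\xi),d(\eta)]$ multiplies by
\[
2i\operatorname{Im}\int\ip{\xi(x)}{u_{z(x)}\eta(x)}\,dx,\qquad
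z(x)=q^{\sum_k\epsilon_k\sgn(x_k-x)} .
\]
This vanishes, because $u_{z(\cdot)}$ preserves $\sH_A'$. So $eMe$ commutes with
$N(\sH_A)=M_q(A)'$, and $eMe=M_q(A)$. Factoriality and injectivity pass from a
corner with central support one to the whole algebra.
\end{proof}

\section{A unitary twist with non-injective field algebra}
Let $X$ be a probability space and $Q\colon X\times X\to\{\pm1\}$ a symmetric
measurable function. Then $(T\psi)(x,y)=Q(x,y)\psi(y,x)$ is a unitary twist on
$\cH=L^2(X)$. It describes a mixed Bose-Fermi statistics (cf.\ \cite{LM},
\cite{BLW}). Let $\sH=\sH'$ consist of the real functions, and write
$M_Q=M(\sH)$. For real $\xi$ and $\eta$, both operators in \eqref{mixed}
multiply by $\int\xi(x)\eta(x)\prod_kQ(x,x_k)\,dx$. So left and right fields
commute.

Speicher \cite{Sp} observed that random signs imitate a twist of norm less than
one. We use quasi-random signs on infinitely many scales to turn this into a
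bound on operator norms. For a projection $\Pi$ on $\cH$ put $\lambda_0(\Pi)=0$
and
\[
\lambda_n(\Pi)=n\|(\Pi\otimes1)P_n\|^2\qquad(n\geq1).
\]
This is the norm of $\sum_i\ell(f_i)\ell(f_i)^*$ on $\cF_n$, where $(f_i)$ is an
orthonormal basis of the range of $\Pi$.
\begin{Lem}\label{recursion}
Suppose that $(\Pi\otimes1)T(\Pi\otimes1)\leq1\otimes\sum_lw_l\Pi_l$, where the
$\Pi_l$ are projections and the $w_l\geq0$ are summable. Then
$\lambda_{n+1}(\Pi)\leq1+\sum_lw_l\lambda_n(\Pi_l)$.
\end{Lem}
\begin{proof}
By \eqref{creation}, the operators $(n+1)P_{n+1}$ and $1+nT_1$ have the same
compression to $\cH\otimes\cF_n$. The number $\lambda_{n+1}(\Pi)$ is the norm of
the further compression to $\Pi\cH\otimes\cF_n$. By hypothesis this positive
operator is dominated by $1+\sum_lw_l\,n\,(1\otimes P_n(\Pi_l\otimes1)P_n)$.
\end{proof}
For $k\geq1$ let $X_k$ be the six-dimensional projective space over the field
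with $\kappa=2^{k+1}$ elements, with the uniform probability measure. Put
$Q_k(x,y)=-1$ if $\sum_ix_iy_i=0$, and $Q_k(x,y)=1$ otherwise. If a hyperplane
has $r_k$ points, then $X_k$ has $N_k=\kappa r_k+1\geq\kappa^6$ points. So the
integral operator with kernel $Q_k$ multiplies the constants by $1-\gamma_k$,
where
\[
2^{-k-1}\leq\gamma_k=2r_k/N_k\leq2^{-k}.
\]
Any two distinct hyperplanes meet in the same number of points. So on the
orthogonal complement of the constants, the square of the incidence matrix is a
scalar at most $r_k$. There the operator $Q_k$ has norm
$\delta_k\leq2N_k^{-1/2}\leq2^{-3k-2}$. In particular
\begin{equation}\label{summable}
\sum_{l\geq1}\delta_l/\gamma_{l+1}\leq\sum_{l\geq1}4^{-l}<\tfrac12 .
\end{equation}
Set $X=\prod_kX_k$ and $Q(x,y)=\prod_kQ_k(x_k,y_k)$. Since
$\sum_k\gamma_k<\infty$, almost surely only finitely many factors equal $-1$.
Let $\Pi_k$ be the projection onto the functions of the first $k$ coordinates.
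\begin{Lem}\label{bound}
We have $\lambda_n(\Pi_k)\leq2/\gamma_{k+1}$ for all $n\geq0$ and $k\geq1$.
\end{Lem}
\begin{proof}
Write $\cH=\cH'\otimes\cH''$ and $T=T'\otimes T''$, by separating the first $k$
coordinates from the others. Let $e$ be the projection of $\cH''$ onto the
constants. Then $(e\otimes1)T''(e\otimes1)=e\otimes Q''$, where
$Q''=\bigotimes_{l>k}Q_l$ is viewed as an integral operator. As $T'$ is a
selfadjoint unitary, it follows that
\[
(\Pi_k\otimes1)T(\Pi_k\otimes1)\leq1_\cH\otimes(1_{\cH'}\otimes|Q''|).
\]
The operator $1_{\cH'}\otimes Q''$ commutes with all $\Pi_l$. Its norm is at
most $1-\gamma_{k+1}$ on the range of $\Pi_k$, and at most $\delta_l$ on the
range of $\Pi_l-\Pi_{l-1}$ for $l>k$. By Lemma \ref{recursion},
\[
\lambda_{n+1}(\Pi_k)\leq1+(1-\gamma_{k+1})\lambda_n(\Pi_k)
+\sum_{l>k}\delta_l\lambda_n(\Pi_l).
\]
The assertion follows from \eqref{summable} by induction on $n$, for all $k$
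simultaneously.
\end{proof}
With this bound, the argument which Bo\.zejko \& Speicher \cite{BS} used for
$\|T\|<1$ applies.
\begin{Thm}\label{counter}
For the kernel $Q$ constructed above, $M_Q$ is not injective.
\end{Thm}
\begin{proof}
Let $f_1,\ldots,f_m$ be a real orthonormal basis of the range of $\Pi_2$. Then
$m\geq N_2\geq2^{18}$. By Lemma \ref{bound},
$\|\sum_i\ell(f_i)\ell(f_i)^*\|\leq32$, so $\|s(f_i)\|\leq2\sqrt{32}$. Reversing
the order of the tensor factors is a unitary on $\cF$ which carries $s(f_i)$ to
$d(f_i)$. So the same bound holds for $d(f_i)$. By the Cauchy-Schwarz
inequality,
\[
\Bigl\|\sum_is(f_i)\otimes d(f_i)\Bigr\|_{\min}
\leq2\Bigl\|\sum_i\ell(f_i)\ell(f_i)^*\Bigr\|^{1/2}
\Bigl\|\sum_id(f_i)^2\Bigr\|^{1/2}\leq128\sqrt m<m .
\]
On the other hand $\omega(\sum_is(f_i)d(f_i))=m$. Hence multiplication on
$M_Q\odot M_Q'$ is not continuous for the minimal tensor norm.
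\end{proof}

\end{document}
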